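\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}
\def\ep{\varepsilon}\def\la{\lambda}\def\si{\sigma}\def\ze{\zeta}
\def\vt{\vartheta}\def\vh{\varphi}\def\Om{\Omega}\def\La{\Lambda}
\def\C{\mathbb C}\def\E{\mathbb E}\def\PP{\mathbb P}
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\cE{\mathcal E}\def\cM{\mathcal M}\def\cD{\mathcal D}
\def\one{\mathbf 1}\def\<{\langle}\def\>{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
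\DeclareMathOperator{\ran}{ran}

\title[The Born approximation at degenerate band edges]
{The self-consistent Born approximation at degenerate band edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Anderson model $H_0+\la V$ on $\Z^d$ for small $\la$, near the bottom of the spectrum of $H_0$. The symbol of $H_0$ is real analytic, either scalar or of spin $1/2$ with time reversal symmetry. We assume that the free integrated density of states vanishes at the edge to an order less than one. The set of minima of the symbol may have arbitrary singularities.

We show that the rescaled density of states converges to the law given by the self-consistent Born approximation if and only if the largest ellipsoid in a low sublevel set of the symbol fills a vanishing fraction of that set. In particular, the approximation is asymptotically exact for a ring of minima. This proves, on the lattice, a prediction of Galstyan and Raikh.

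If the fraction decays like a power, then the edge of the limit law is a sharp threshold. Below it the integrated density of states is at most $\exp(-\la^{-c})$, and the spectrum is pure point provided that the potential has a bounded density.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Anderson model
\[
H_\la=H_0+\la V
\]
on $\Z^d$. Here $H_0$ is translation invariant with real analytic symbol $h$, its spectrum starts at $0$, and the $V_x$ are bounded, independent, identically distributed random variables with mean $0$ and variance $1$. A small coupling $\la>0$ smears out the edge at $0$, and one would like to know the shape of the integrated density of states $N_\la$ in the smeared region. The usual tool in physics is the \emph{self-consistent Born approximation}. It discards all crossing diagrams and replaces the Stieltjes transform of $dN_\la$ by the solution $\Gamma$ of
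\begin{equation}\label{born}\tag{B}
\Gamma(z)=\int\frac{dn(E)}{E-z-\la^2\Gamma(z)},
\end{equation}
where $n$ is the integrated density of states of $H_0$. The problem is to decide when this gives the right answer.

Equation \eqref{born} is well understood in two situations:
\begin{enumerate}
\item The model contains a second, large parameter.
\item The energy stays inside the band.
\end{enumerate}
The large parameter in (1) may be the size of a random matrix \cite{Pastur72}, the number of orbitals per site \cite{Wegner79}, or the range of a random hopping term \cite{KP93}. For (2) see Magnen, Poirot, and Rivasseau \cite{MPR97} and Black, Drogin, and Hern\'andez \cite{BDH25}. In that case the disorder does not change the density of states to leading order.

At a band edge the rigorous theory is mostly concerned with localization. After work of Aizenman \cite{Aizenman94}, Klopp \cite{Klopp02} proved Lifshitz tails and localization below $-\la^{1+\eta}$, for some $\eta>0$, at nondegenerate edges. For the Laplacian on $\Z^3$, Elgart \cite{Elgart09} reached the order $\la^2$. Degenerate edges were studied by Klopp and Wolff \cite{KW02}, who found the Lifshitz exponent for $d=2$ and fixed $\la$.

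Suppose now that $n(E)$ vanishes to an order $\nu<1$. Then \eqref{born} predicts that the disorder changes the shape of the edge completely. For the Laplacian in dimension one, where $\nu=1/2$, the prediction is wrong. The true profile, known from the white noise model \cite{Halperin65}, is positive on the whole line, whereas \eqref{born} has a sharp edge. A ring of minima in the plane, as produced by spin-orbit coupling, also has $\nu=1/2$. For this case Galstyan and Raikh \cite{GR98} argued that the crossing diagrams have little phase space, so that \eqref{born} becomes asymptotically exact. To our knowledge this has not been proved for any such model.

In this paper we solve the problem for all analytic symbols with $\nu<1$, in all dimensions. The symbol may be scalar or of spin $1/2$ with time reversal symmetry (see \ref{model}). Let $v(E)$ be the volume of the largest ellipsoid on which the lowest eigenvalue of $h$ is at most $E$. The monomial structure of subanalytic functions gives
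\[
n(E)\sim c\,E^\nu|\log E|^m,\qquad v(E)\sim c'E^\al,\qquad \al\ge\nu,
\]
as $E\searrow0$. Equation \eqref{born} singles out an energy scale $\ep=\la^{2/(2-\nu)+o(1)}$ (see \ref{scale}) and an explicit density $\rho_\nu$ with support $[-u_\nu,\infty)$ (see \ref{law}). We prove:
\begin{enumerate}
\item[(i)] If $\al>\nu$ or $m>0$, then for all $u\in\R$ (theorem \ref{main})
\[
\lim_{\la\to0}\frac{\la^2}{\ep^2}N_\la(\ep u)=\int_{-\infty}^u\rho_\nu(t)\,dt .
\]
\item[(ii)] If $\al=\nu$ and $m=0$, then this fails for every $u\le-u_\nu$ (theorem \ref{converse}).
\item[(iii)] If $\al>\nu$ and $u>u_\nu$, then $N_\la(-\ep u)\le\exp(-\la^{-c})$ for small $\la$ (theorem \ref{tail}). If $V_0$ has a bounded density, the spectrum below $-\ep u$ is pure point (theorem \ref{loc}).
\end{enumerate}
By (i), the constant $u_\nu$ in the bound of (iii) is optimal. When the minima form a submanifold along which the order of vanishing is constant, the criterion says that the submanifold has no flat piece (corollary \ref{manifold}). This covers a lattice Rashba model (example \ref{rashba}). The computation in \cite{GR98} is made for white noise in the continuum, and it also describes the shape of the tail below the edge. We treat neither the continuum model nor that shape.

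The role of the phase space of a crossing diagram is played by the additive energy of a sublevel set. In section \ref{secenergy} we show that a subanalytic set with large additive energy contains a large ellipsoid. The first step of that proof is the stationary set method of Basu, Guo, Zhang, and Zorin-Kranich \cite{BGZZ21}. Small additive energy gives an $\ell^2\to\ell^4$ bound, and such a bound makes the diagonal of the resolvent self-averaging; the latter idea is taken from \cite{BDH25}. For (iii) we use the matrix concentration inequalities of \cite{BBvH23} and \cite{BvH24}. They become effective once a small set of Fourier modes has been removed from the potential.

Table \ref{summary} lists the three cases.

\begin{table}[ht]
\small
\begin{tabular}{|l|l|l|l|}
\hline
{\bf Exponents} & {\bf Born law} & $N_\la(-\ep u)$, $u>u_\nu$ & {\bf Reference}\\
\hline
$\al>\nu$ & exact & $\le\exp(-\la^{-c})$ & \ref{main}, \ref{tail}\\
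$\al=\nu$, $m>0$ & exact & $o(n(\ep))$ & \ref{main}\\
$\al=\nu$, $m=0$ & not exact & $\ge c(u)\,n(\ep)$ & \ref{converse}\\
\hline
\end{tabular}
\medskip
\caption{\label{summary}Analytic band edges with $\nu<1$ at weak disorder.}
\end{table}

\subsection*{Notation}
The torus $\T^d=(\R/2\pi\Z)^d$ carries the Haar measure of mass one and is identified with $[-\pi,\pi]^d$. We write $|A|$ for the measure of $A$ and $\one_A$ for its indicator function. The blocks of an operator $X$ on $\ell^2(\Z^d,\C^q)$ are denoted by $X_{xy}$ or $X(x,y)$. Distances in $\Z^d$ refer to the maximum norm. The letters $c,C$ stand for positive constants which may change from line to line and never depend on $\la$. We always take $\la$ sufficiently small.

\section{Preliminaries on the Anderson model}

\subsection{The model}\label{model}
Let $q\in\{1,2\}$, and let $h$ be a real analytic function on $\T^d$ whose values are positive semidefinite Hermitian $q\times q$ matrices. We require that $\det h$ vanishes somewhere, but not identically. If $q=2$, we also require \emph{time reversal symmetry}:
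\begin{equation}\label{TR}
\si_2\,\overline{h(-\xi)}\,\si_2=h(\xi),
\end{equation}
where $\si_1,\si_2,\si_3$ are the Pauli matrices. Let $H_0$ be the Fourier multiplier with symbol $h$ on $\ell^2(\Z^d,\C^q)$. Its kernel decays exponentially. The potential $V$ is multiplication by real, bounded, independent, identically distributed random variables $V_x$ with $\E V_x=0$ and $\E V_x^2=1$.

For $q=2$, both $H_0$ and $V$ commute with $f\mapsto\si_2\overline f$. A Hermitian $2\times2$ matrix which commutes with this map is scalar. Hence, if a self-adjoint operator commutes with it, \emph{every bounded function of that operator has scalar diagonal blocks}. We identify such blocks with numbers.

\subsection{The trace per site}\label{trace}
The bounded random operators which are covariant under translations form a von Neumann algebra $\cM$ with the tracial state
\[
\tau(X)=q^{-1}\,\E\Tr X_{00}.
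\]
For self-adjoint $X\in\cM$ put $N_X(E)=\tau(\one_{(-\infty,E]}(X))$. Thus $N_\la=N_{H_\la}$ and $n=N_{H_0}$. Projections in $\cM$ satisfy $\tau(P\wedge Q)\ge\tau(P)+\tau(Q)-1$. If $X$ and $Y$ are bounded functions of $H_0$, then
\begin{equation}\label{second}
\tau(XVYV)=q^{-1}\Tr(X_{00}Y_{00})=\tau(X)\tau(Y).
\end{equation}

\begin{lemma}[Comparison lemma]\label{compare}
Let $A,B,R\in\cM$ be self-adjoint, with $R$ positive and invertible. Put $K=R^{1/2}(A-B)R^{1/2}$. Then, for $\de>0$ and $E\in\R$,
\[
N_{B+\de R^{-1}}(E)-\de^{-2}\tau(K^2)\le N_A(E)\le N_{B-\de R^{-1}}(E)+\de^{-2}\tau(K^2).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the projection onto $R^{1/2}\ran\one_{[-\de,\de]}(K)$. As $R$ is invertible, $Q$ is equivalent in $\cM$ to $\one_{[-\de,\de]}(K)$. So $\tau(Q)\ge1-\de^{-2}\tau(K^2)$. For $f\in\ran Q$ we have $|\<f,(A-B)f\>|\le\de\<f,R^{-1}f\>$. Therefore the ranges of $Q$, $\one_{(-\infty,E]}(A)$, and $\one_{(E,\infty)}(B-\de R^{-1})$ have trivial intersection, and the three traces add up to at most $2$. This is the second inequality. The first follows in the same way from $Q$, $\one_{(-\infty,E]}(B+\de R^{-1})$, and $\one_{(E,\infty)}(A)$.
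\end{proof}

\section{Subanalytic sublevel sets}

\subsection{Subanalytic families}\label{suban}
By \emph{subanalytic} we mean globally subanalytic, i.e., definable in the o-minimal structure $\R_{\mathrm{an}}$. We need the following facts; see \cite{DM96} for (1) and (2).
\begin{enumerate}
\item In a subanalytic family of subsets of $\R$ the number of connected components is bounded.
\item For small $E>0$, a subanalytic function of $E$ is given by a convergent Puiseux series.
\item The volume of the members of a subanalytic family of bounded sets is a polynomial in subanalytic functions of the parameters and their logarithms \cite{CLR00}.
\end{enumerate}
By (3), such volumes are definable in $\R_{\mathrm{an,exp}}$, which is again o-minimal \cite{DM96}. Hence:
\begin{enumerate}
\item[(4)] As a function of one parameter, such a volume is piecewise monotone, and the number of pieces is bounded independently of the other parameters.
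\end{enumerate}

\subsection{The exponents of the edge}\label{exponents}
Let $h_1\le\dots\le h_q$ be the eigenvalues of $h$. They are Lipschitz and subanalytic on $[-\pi,\pi]^d$. Put
\[
\Om_E=\{\xi\in[-\pi,\pi]^d:h_1(\xi)\le E\},\qquad
v(E)=\sup\{|B|:B\subseteq\Om_E\text{ an ellipsoid}\}.
\]
We have $n(E)=q^{-1}\sum_j|\{h_j\le E\}|$, and so $n(E)\le|\Om_E|\le q\,n(E)$. The function $v$ is subanalytic. Both $n$ and $v$ are positive for $E>0$ and tend to $0$ with $E$. By \ref{suban}(2) and (3),
\begin{equation}\label{asym}
n(E)\sim c\,E^\nu|\log E|^m,\qquad v(E)\sim c'E^\al\qquad(E\searrow0),
\end{equation}
with rational numbers $\al\ge\nu>0$ and an integer $m\ge0$. Note that $v/n\to0$ if and only if $\al>\nu$ or $m>0$.

\textbf{For the rest of the paper we assume that $\nu<1$.}

\subsection{The energy scale}\label{scale}
For $s>0$ let $g(s)=\tau((H_0+s)^{-1})$. Since $s/g(s)$ increases from $0$ to $\infty$, we may define $\ep=\ep(\la)$ and $b=b(\la)$ by
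\begin{equation}\label{defep}
\ep=\la^2g(\ep),\qquad b=\ep^2/\la^2=\ep g(\ep)=\la^2g(\ep)^2 .
\end{equation}
Then $c\la^2\le\ep\le\la$. By \eqref{asym}, $n(\ep t)/n(\ep)$ tends to $t^\nu$ and is at most $Ct^\nu$ for $t\ge1$. For fixed $w>0$, dominated convergence gives
\[
\ep g(\ep w)=\int_0^\infty\frac{n(\ep t)}{(t+w)^2}\,dt\sim\frac{\pi\nu}{\sin\pi\nu}\,w^{\nu-1}n(\ep).
\]
In particular,
\begin{equation}\label{gscale}
b\sim\frac{\pi\nu}{\sin\pi\nu}\,n(\ep),\qquad \frac{g(\ep w)}{g(\ep)}\to w^{\nu-1},\qquad \ep=\la^{2/(2-\nu)+o(1)}.
\end{equation}
Define measures on $[0,\infty)$ by
\[
\mu^0_\la([0,t])=b^{-1}n(\ep t),\qquad d\mu^0=\frac{\sin\pi\nu}{\pi}\,t^{\nu-1}dt .
\]
Then $\mu^0_\la([0,t])\to\mu^0([0,t])$ locally uniformly in $t$, and $\int(t+w)^{-1}d\mu^0(t)=w^{\nu-1}$ for $w\notin(-\infty,0]$. Uniformly in $L\ge1$ we have
\begin{equation}\label{potter}
n(\ep L)\le CLb,\qquad\int_{(L,\infty)}\frac{d\mu^0_\la(t)}{t+1}\le CL^{\nu-1}.
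\end{equation}

\section{Additive energy and ellipsoids}\label{secenergy}

\subsection{Additive energy}\label{energy}
For a set $A$ of finite positive measure in $\R^d$ or $\T^d$ put
\[
o_A(\eta)=|A\cap(A+\eta)|,\qquad\cE(A)=|A|^{-3}\int o_A(\eta)^2\,d\eta\in(0,1].
\]
The number $\cE(A)$ does not depend on the normalization of the measure. If $A\subseteq[-\pi,\pi]^d$, then $o_A$ on $\T^d$ is the periodization of $o_A$ on $\R^d$, and the latter is supported in $[-2\pi,2\pi]^d$. So the energy in $\T^d$ is at most $C$ times the energy in $\R^d$.

\begin{lemma}\label{L4}
If $f\in\ell^2(\Z^d)$ and $\hat f$ vanishes outside $A\subseteq\T^d$, then
\[
\|f\|_4^4\le2\,\cE(A)^{1/3}|A|\,\|f\|_2^4 .
\]
\end{lemma}

\begin{proof}
Let $\|f\|_2=1$ and $F(\eta)=\int\hat f(\xi)\overline{\hat f(\xi-\eta)}\,d\xi$. Then $\|f\|_4^4=\int|F|^2$. By Cauchy--Schwarz,
\[
|F(\eta)|\le1,\qquad|F(\eta)|^2\le o_A(\eta)\int|\hat f(\xi)|^2|\hat f(\xi-\eta)|^2\,d\xi .
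\]
Use the first bound on the set $\{o_A>\theta|A|\}$, whose measure is at most $\theta^{-2}\cE(A)|A|$, and the second bound on its complement. Then take $\theta=\cE(A)^{1/3}$.
\end{proof}

\begin{lemma}\label{det}
Let $x_1,\dots,x_d$ be independent and uniformly distributed in a compact set $X\subseteq\R^d$ of positive measure. Then, with $C$ depending only on $d$,
\[
\PP\big(|\det(x_1,\dots,x_d)|\le t|X|\big)\le Ct^{1/d}\qquad(t>0).
\]
\end{lemma}

\begin{proof}
Fix a direction and the components of the $x_j$ orthogonal to it. The determinant is a linear form in the $d$ remaining components. By the one dimensional rearrangement inequality of Brascamp, Lieb, and Luttinger \cite{BLL74}, Steiner symmetrization of $X$ therefore does not decrease the probability. A suitable sequence of Steiner symmetrizations converges in measure to a ball \cite{BLL74}. By scaling, it remains to treat the unit ball. Now $|\det|$ is the product of the distances from $x_j$ to the span of $x_1,\dots,x_{j-1}$, and each of these is at most $s$ with probability at most $Cs$.
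\end{proof}

\begin{proposition}[Large energy gives a large ellipsoid]\label{ellipsoid}
For each subanalytic family of bounded subsets of $\R^d$ there are $c,C>0$ such that every member $A$ of positive measure contains an ellipsoid of measure at least $c\,\cE(A)^C|A|$.
\end{proposition}

\begin{proof}
Write $\ga=\cE(A)$. Let $\xi,\xi'$ be independent and uniformly distributed in $A$, and let $\vh(x)=\E e^{ix\cdot\xi}$. By Plancherel's theorem,
\[
\int|\vh|^2=(2\pi)^d/|A|,\qquad\int|\vh|^4=(2\pi)^d\ga/|A| .
\]
Thus the compact set $X=\{|\vh|^2\ge\ga/2\}$ satisfies $|X|\ge\int_X|\vh|^4\ge c\ga/|A|$.

Let $0\ne x\in X$. As in \cite{BGZZ21}, consider $F(\be)=\PP(\be\le x\cdot\xi\le\be+1)$. This function is continuous and has compact support. By \ref{suban}(4), its total variation is at most $C\sup F$. Integration by parts gives
\[
|1-e^{-i}|\,|\vh(x)|=\Big|\int e^{i\be}F(\be)\,d\be\Big|\le C\sup F .
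\]
Consequently $\PP(|x\cdot(\xi-\xi')|\le1)\ge(\sup F)^2\ge p$, where $p=c\ga$.

Now choose $x_1,\dots,x_d$ uniformly in $X$, independently of each other and of $\xi,\xi'$. By Jensen's inequality, with probability at least $p^d$ we have $|x_j\cdot(\xi-\xi')|\le1$ for all $j$. By lemma \ref{det}, the event $|\det(x_1,\dots,x_d)|\le cp^{d^2}|X|$ has probability at most $p^d/2$, if $c$ is small. So we can fix $x_1,\dots,x_d$ and $\xi'$ in such a way that the parallelepiped $Q=\{\xi:|x_j\cdot(\xi-\xi')|\le1\text{ for all }j\}$ satisfies
\[
|Q|\le C\ga^{-d^2-1}|A|,\qquad|A\cap Q|\ge c\ga^d|A| .
\]

Map $Q$ affinely onto $[0,1]^d$, and let $A^0$ be the image of $A\cap Q$. Then $|A^0|\ge c\ga^{d^2+d+1}$. For $s>0$ and $1\le j\le d$ put
\[
A^j=\{\xi:\xi+[0,s]e_j\subseteq A^{j-1}\}.
\]
All these sets vary in subanalytic families. By \ref{suban}(1), they meet each line in at most $C_0$ intervals, and hence $|A^j|\ge|A^{j-1}|-C_0s$. For $s=|A^0|/(2dC_0)$ the set $A^d$ is nonempty, so $A^0$ contains a cube of side $s$. The inscribed ball corresponds to an ellipsoid in $A$ of measure $cs^d|Q|\ge c\ga^C|A|$.
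\end{proof}

Together with \ref{exponents} and \ref{energy} this gives:

\begin{corollary}\label{small}
For the energy in $\T^d$ we have $\cE(\Om_E)\le C(v(E)/n(E))^c$. So $\cE(\Om_E)\to0$ as $E\searrow0$, if $\al>\nu$ or $m>0$. If $\al>\nu$, then $\cE(\Om_E)\le CE^\kappa$ for some $\kappa>0$. \qed
\end{corollary}

\section{The density of states at the edge}

\subsection{The Born law}\label{law}
In \eqref{born} substitute $z=\ep\ze$ and $\la^2\Gamma=\ep S$, and replace $\mu^0_\la$ by its limit $\mu^0$. The result is
\begin{equation}\label{limit}
S=(-\ze-S)^{\nu-1}.
\end{equation}
With $w=-\ze-S$ this reads $\Phi(w)=\ze$, where $\Phi(w)=-w-w^{\nu-1}$. We solve it by the method which Biane \cite{Biane97} used for free convolutions. Put
\[
r(\vt)=\Big(\frac{\sin((1-\nu)\vt)}{\sin\vt}\Big)^{1/(2-\nu)},\qquad
\cD=\{re^{-i\vt}:0<\vt<\pi,\ r>r(\vt)\}.
\]
The function $r(\vt)$ is positive, tends to $w_\nu=(1-\nu)^{1/(2-\nu)}$ at $0$, and tends to $\infty$ at $\pi$. Since
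\[
\Im\Phi(re^{-i\vt})=r\sin\vt-r^{\nu-1}\sin((1-\nu)\vt),
\]
the domain $\cD$ is the part of the lower half-plane where $\Im\Phi>0$. It is bounded by the half-line $[w_\nu,\infty)$ and the curve $r=r(\vt)$. The function $\Phi$ is real on the boundary and tends to $\infty$ at $\infty$. So it maps $\cD$ properly onto the upper half-plane. It is injective on $\cD$, because the holomorphic self-map $w\mapsto-\ze-w^{\nu-1}$ of the lower half-plane has at most one fixed point. By Carath\'eodory's theorem, $\Phi$ is a homeomorphism of the closures.

It follows that for $\Im\ze>0$ equation \eqref{limit} has exactly one solution $S(\ze)$ with $\Im S\ge0$. It equals $\Phi^{-1}(\ze)^{\nu-1}$, so it is bounded and continuous up to $\R$. Hence $\Im S$ is the Poisson integral of its boundary values, which we call $\pi\rho_\nu$. The half-line is mapped onto $(-\infty,-u_\nu]$, where
\begin{equation}\label{unu}
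u_\nu=w_\nu+w_\nu^{\nu-1}=(2-\nu)(1-\nu)^{-(1-\nu)/(2-\nu)} .
\end{equation}
Thus $\rho_\nu$ vanishes on $(-\infty,-u_\nu]$. On $(-u_\nu,\infty)$ it is positive and given by
\[
u=-r(\vt)\frac{\sin((2-\nu)\vt)}{\sin((1-\nu)\vt)},\qquad
\rho_\nu(u)=\frac{r(\vt)\sin\vt}{\pi}\qquad(0<\vt<\pi).
\]

We first derive an approximate form of \eqref{born} for the part of the model at low kinetic energy.

\begin{lemma}\label{selfcons}
Fix $\ze$ with $\Im\ze>0$. Let $1/2\le a\le2$ and $1\le L\le b^{-1/2}$, and let $\Pi=\one_{[0,\ep L]}(H_0)$. Put
\[
G=\Pi(aH_0+\la\Pi V\Pi-\ep\ze)^{-1}\Pi,\qquad S_\la=\la^2\tau(G)/\ep .
\]
Then, with $C$ independent of $a$ and $L$,
\[
\Big|S_\la-\int_{[0,L]}\frac{d\mu^0_\la(t)}{at-\ze-S_\la}\Big|\le CL^3\big(\cE(\Om_{\ep L})^{1/6}+b^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Write $z=\ep\ze$, $\eta=\Im z$, $\Gamma=\tau(G)$, and $\be=\tau(\Pi)/\eta$. By \eqref{defep} and \eqref{potter},
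\begin{equation}\label{beta}
\la^2\be\le CL\ep,\qquad\la\be\le CLb^{1/2}\le C .
\end{equation}
Let $G^x$ be defined like $G$, but with $V_x$ replaced by $0$, and let $\ga_x=G^x_{xx}$. The blocks $G_{xx}$ and $\ga_x$ are scalar, by \ref{model}. They have modulus at most $\be$, since $\|(\Pi X\Pi)_{xx}\|\le\tau(\Pi)\|X\|$ for every operator $X$. The resolvent identity gives
\begin{equation}\label{rank}
G^x_{xy}=(1+\la V_x\ga_x)G_{xy},\qquad G_{00}-G^x_{00}=-\la V_xG_{0x}G^x_{x0}.
\end{equation}

The columns of $G$ and $G^*$ have squared $\ell^2$-norm at most $\be/\eta$, and their Fourier transforms vanish outside $\Om_{\ep L}$. By the Efron--Stein inequality \cite{BLM13}, \eqref{rank}, and lemma \ref{L4} (applied to each component),
\begin{align*}
\E|G_{00}-\Gamma|^2&\le\sum_x\E|G_{00}-G^x_{00}|^2\le C\la^2\,\E\sum_x\|G_{0x}\|^2\|G_{x0}\|^2\\
&\le C\la^2\,\cE(\Om_{\ep L})^{1/3}|\Om_{\ep L}|\,(\be/\eta)^2\le CL\be^2\,\cE(\Om_{\ep L})^{1/3}.
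\end{align*}

As $G^x$ is independent of $V_x$, both $V_xG^x_{xy}$ and $(V_x^2-1)\ga_xG^x_{xy}$ have mean zero. Inserting \eqref{rank} in these two identities, we get
\[
\E[V_xG_{xy}]=-\la\,\E[V_x^2\ga_xG_{xy}]=-\la\,\E[(\Gamma+\Delta_x)G_{xy}],
\]
where $\Delta_x=\ga_x-\Gamma-\la(V_x^3-V_x)\ga_x^2$. Since $\ga_x-G_{xx}=\la V_x\ga_xG_{xx}$, the variance bound yields
\begin{equation}\label{Delta}
\E|\Delta_0|\le\E|G_{00}-\Gamma|+C\la\be^2\le CL\be\big(\cE(\Om_{\ep L})^{1/6}+b^{1/2}\big).
\end{equation}

Let $\Delta\in\cM$ be multiplication by $\Delta_x$. Taking the expectation of the identity $(aH_0-z)G+\la\Pi VG=\Pi$, we find
\[
(aH_0-z-\la^2\Gamma)\,\E G=\Pi+\la^2\Pi\,\E[\Delta G].
\]
Because $\Im\Gamma\ge0$, the operator $M=\Pi(aH_0-z-\la^2\Gamma)^{-1}$ has norm at most $1/\eta$. Multiply by $M$ and take the trace:
\[
|\Gamma-\tau(M)|=\la^2|\tau(\Delta GM)|\le\la^2(\be/\eta)\,\E|\Delta_0|\le CL\,\E|\Delta_0| .
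\]
The integral in the lemma equals $\la^2\tau(M)/\ep$. So the lemma follows from \eqref{beta} and \eqref{Delta}.
\end{proof}

\begin{theorem}[Exactness of the Born law]\label{main}
Let $H_\la$ be as in \ref{model}, with $\nu<1$. Suppose that $\al>\nu$ or $m>0$. Then, for every $u\in\R$,
\[
\lim_{\la\to0}\frac{\la^2}{\ep^2}N_\la(\ep u)=\int_{-\infty}^u\rho_\nu(t)\,dt .
\]
\end{theorem}

\begin{proof}
By corollary \ref{small} and \ref{scale}, we can let $L=L(\la)$ tend to $\infty$ so slowly that
\begin{equation}\label{slow}
L^3\big(\cE(\Om_{\ep L})^{1/6}+b^{1/2}\big)\to0,\qquad
\sup_{t\le L}|(\mu^0_\la-\mu^0)([0,t])|\to0 .
\end{equation}
Put $\de=L^{(\nu-1)/3}$, $\Pi=\one_{[0,\ep L]}(H_0)$, and $A^\pm=(1\pm\de)H_0+\la\Pi V\Pi$.

Apply lemma \ref{compare} to $A=H_\la$, $B=H_0+\la\Pi V\Pi$, and $R=(H_0+\ep)^{-1}$. By \eqref{second}, \eqref{defep}, and \eqref{potter},
\[
\tau(K^2)=\la^2\big(\tau(R)^2-\tau(\Pi R)^2\big)\le2b\,\frac{\tau(R-\Pi R)}{\tau(R)}\le Cb\de^3 .
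\]
Since $B\pm\de R^{-1}=A^\pm\pm\de\ep$, we obtain
\[
N_{A^+}(\ep(u-\de))-Cb\de\le N_\la(\ep u)\le N_{A^-}(\ep(u+\de))+Cb\de .
\]
The functions $N_{A^\pm}$ are monotone and the asserted limit is continuous in $u$. So it is enough to prove the theorem for $A^\pm$ in place of $H_\la$.

Fix a sign and write $a=1\pm\de$. The operator $A^\pm$ commutes with $\Pi$. Let $\mu_\la(I)=b^{-1}\tau(\Pi\one_{\ep I}(A^\pm))$ for Borel sets $I$. Then
\[
\mu_\la((-\infty,u])=b^{-1}N_{A^\pm}(\ep u)\qquad\text{for }u<aL,
\]
and $\int(t-\ze)^{-1}d\mu_\la(t)$ is the number $S_\la$ of lemma \ref{selfcons}.

Fix $\ze$ with $y=\Im\ze>0$. We claim that, uniformly for $\Im w\le-y$,
\[
\int_{[0,L]}\frac{d\mu^0_\la(t)}{at+w}=\int_0^L\frac{d\mu^0(t)}{at+w}+o(1)=a^{-\nu}w^{\nu-1}+o(1).
\]
The first equality follows from \eqref{slow} by integration by parts, since the supremum and the total variation of $t\mapsto(at+w)^{-1}$ are at most $C/y$. For the second, choose $p>1/(1-\nu)$. The norm of $t^{\nu-1}$ in $L^p(L,\infty)$ tends to $0$, and $(at+w)^{-1}$ is bounded in the dual space. So the integral over $(L,\infty)$ is $o(1)$.

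Now lemma \ref{selfcons} gives $S_\la=(-\ze-S_\la)^{\nu-1}+o(1)$. Hence $S_\la$ stays bounded, and all its limit points solve \eqref{limit}. Therefore $S_\la\to S(\ze)$. As this holds for every $\ze$ in the upper half-plane, $\mu_\la$ converges vaguely to $\rho_\nu(t)\,dt$.

It remains to see that no mass escapes to $-\infty$. For $T\ge1$ apply lemma \ref{compare} to $A^\pm$, $B=aH_0$, and $R=(H_0+\ep T)^{-1}$, with $1/2$ in place of $\de$. Here $B-R^{-1}/2\ge-\ep T/2$. So \eqref{second} and \eqref{gscale} give
\[
\mu_\la((-\infty,-T])\le4b^{-1}\la^2g(\ep T)^2\to4T^{2\nu-2}\qquad(\la\to0).
\]
This is small for large $T$, which finishes the proof.
\end{proof}

The geometric hypothesis in theorem \ref{main} is necessary:

\begin{theorem}[Failure of the Born law]\label{converse}
Let $H_\la$ be as in \ref{model}, with $\nu<1$. Suppose that $\al=\nu$ and $m=0$. Then, for every $u\in\R$,
\[
\liminf_{\la\to0}\frac{\la^2}{\ep^2}N_\la(\ep u)>0 .
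\]
\end{theorem}

\begin{proof}
Constants may depend on $u$. There is an ellipsoid $B\subseteq\Om_\ep$ with $cb\le|B|\le Cb$. Let $\Pi=\one_{[0,\ep]}(H_0)$. Its symbol $\Pi(\xi)$ is a nonzero projection for $\xi\in B$. So for some standard basis vector $e\in\C^q$ the function $p=\one_B\<e,\Pi(\cdot)e\>$ has integral at least $|B|/q$. Define a unit vector $\vh\in\ran\Pi$ by $\hat\vh=\|p\|_1^{-1/2}\one_B\Pi(\cdot)e$. Then
\[
\|\hat\vh\|_\infty^2\le C/b,\qquad\|\vh\|_\infty^2\le Cb,\qquad
\|\vh\|_4^4\ge\frac{\|p*p\|_2^2}{\|p\|_1^2}\ge\frac{\|p\|_1^2}{|B+B|}\ge cb .
\]
Thus
\[
Y=\frac\la\ep\<\vh,V\vh\>=b^{-1/2}\sum_xV_x|\vh(x)|^2
\]
is a sum of independent centered terms of size $O(b^{1/2})$, and its variance is at least $c$. By the central limit theorem, $\PP(Y\le u-2)\ge c$.

Let $T=\Pi(u-H_\la/\ep)\Pi$, and let $T_+$ be its positive part. We have $\<\vh,T\vh\>\ge u-1-Y$. Moreover, $\E T_+$ is a nonnegative Fourier multiplier. Hence
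\[
c\le\<\vh,(\E T_+)\vh\>\le q\|\hat\vh\|_\infty^2\,\tau(T_+),
\]
so that $\tau(T_+)\ge cb$. By \eqref{second}, $\tau(T^2)\le C\tau(\Pi)+2b^{-1}\tau(\Pi)^2\le Cb$. The Cauchy--Schwarz inequality shows that the projection $P=\one_{(0,\infty)}(T)$ has trace at least $cb$. Every nonzero $f\in\ran P$ satisfies $\<f,H_\la f\>\, <\ep u\|f\|^2$. So $P\wedge\one_{(\ep u,\infty)}(H_\la)=0$, and $N_\la(\ep u)\ge\tau(P)$.
\end{proof}

\begin{corollary}[Minima along a submanifold]\label{manifold}
Suppose that $h_1$ is comparable to $\operatorname{dist}(\cdot,Z)^p$, where $Z\subseteq\T^d$ is a compact smooth submanifold of codimension $j<p$. Then $\nu=j/p$ and $m=0$, and the following conditions are equivalent:
\begin{enumerate}
\item The conclusion of theorem \ref{main} holds.
\item $\al>\nu$.
\item $Z$ contains no flat disc of dimension $d-j$.
\end{enumerate}
\end{corollary}

\begin{proof}
The set $\Om_E$ lies between two tubes around $Z$ with radii comparable to $E^{1/p}$. This gives $\nu$ and $m$. Conditions (1) and (2) are equivalent by theorems \ref{main} and \ref{converse}.

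If $Z$ contains a flat disc, then $\Om_E$ contains a convex set of measure $cE^\nu$, and so, by John's theorem, an ellipsoid of comparable measure. Hence $\al=\nu$. Conversely, let $B_E\subseteq\Om_E$ be ellipsoids with $|B_E|\ge cE^\nu$. Along a sequence $E\to0$ they converge to a possibly degenerate ellipsoid $B\subseteq Z$. If $\dim B<d-j$, then $B$ is a compact nullset in $Z$. The sets $B_E$ lie in the part of the tube over shrinking neighborhoods of $B$, and so $|B_E|=o(E^\nu)$, a contradiction. Thus $\dim B=d-j$.
\end{proof}

\begin{example}[Rings and spheres of minima]\label{rashba}
Let $d=q=2$ and $0<k<1$. The symbol
\[
h(\xi)=\sin^2\xi_1+\sin^2\xi_2+k^2-2k(\si_1\sin\xi_2-\si_2\sin\xi_1)
\]
is a discretization of the Rashba Hamiltonian, and it satisfies \eqref{TR}. Its lower eigenvalue $((\sin^2\xi_1+\sin^2\xi_2)^{1/2}-k)^2$ vanishes to second order on four analytic ovals. A scalar example in any dimension $d\ge2$ is
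\[
h(\xi)=(\cos\xi_1+\dots+\cos\xi_d-k)^2,\qquad d-2<k<d,
\]
whose zero set is an analytic sphere. A compact analytic hypersurface of $\R^d$ contains no segment. So $\al>\nu=1/2$ in both cases. The scale $\ep$ is asymptotic to a multiple of $\la^{4/3}$, equation \eqref{limit} becomes $S^2(\ze+S)=-1$, and $u_\nu=3\cdot2^{-2/3}$.
\end{example}

\begin{example}[A crossing can replace curvature]
Let $d=2$. For $h=\sin^2\xi_1$ the Born law fails. For $h=\sin^2\xi_1\sin^2\xi_2$ the zero set is still a union of straight circles, and $\al=\nu=1/2$. But the crossings give $m=1$, and so the Born law is exact.
\end{example}

\section{Below the Born edge}

In this section and the next we assume that $\al>\nu$.

\subsection{Matrix concentration}\label{matrix}
Let $A_i$ be Hermitian $N\times N$ matrices, $N\ge2$. Let $X=\sum_i\ga_iA_i$, with independent standard Gaussian variables $\ga_i$. Put
\begin{gather*}
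\si(X)^2=\|\E X^2\|,\qquad\si_*(X)^2=\sup_{\|f\|=\|f'\|=1}\E|\<f,Xf'\>|^2,\\
\si_{\mathrm{HS}}(X)^2=\sup_{\Tr M^*M=1}\E|\Tr XM|^2 .
\end{gather*}
Clearly $\si_*\le\si_{\mathrm{HS}}$. The inequality of Bandeira, Boedihardjo, and van Handel \cite[Section 2]{BBvH23}, combined with Lehner's formula \cite{Lehner99} for the norm of the free model, states that for every positive definite matrix $Z$
\begin{equation}\label{free}
\E\|X\|\le\|Z^{-1}+\E XZX\|+C\si_{\mathrm{HS}}(X)^{1/2}\si(X)^{1/2}(\log N)^{3/4}.
\end{equation}
Let $K=\sum_iV_iA_i$, with $V_i$ as in \ref{model}, and suppose that $\|V_iA_i\|\le\varrho$ almost surely for all $i$. By Brailovskaya and van Handel \cite[Section 2]{BvH24},
\begin{equation}\label{univ}
\E\|K\|\le\E\|X\|+C\big(\si_*(X)+\varrho^{1/3}\si(X)^{2/3}+\varrho\big)\log N .
\end{equation}
Finally, $\|K\|$ is a convex function of $(V_i)$ with Lipschitz constant at most $\si_*(X)$. Talagrand's inequality \cite{BLM13} gives
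\begin{equation}\label{tal}
\PP(\|K\|\ge\E\|K\|+t)\le C\exp(-ct^2/\si_*(X)^2).
\end{equation}

\subsection{Finite volume}
Let $\La=(\Z/\ell\Z)^d$, and let $\La^*\subseteq\T^d$ be the dual group. We denote by $H_0^\La$ the multiplier on $\ell^2(\La,\C^q)$ with symbol $h|_{\La^*}$, and we put $H^\La=H_0^\La+\la V$. Functions of $H_0^\La$ have scalar diagonal blocks, as in \ref{model}.

\begin{proposition}\label{box}
There is $c_0>0$, depending only on $h$, with the following property. If $u>u_\nu$, $\la$ is small, and $\la^{-8}\le\ell\le\exp(\la^{-c_0})$, then
\[
\PP\big(\min\operatorname{spec}H^\La\le-\ep u\big)\le\exp(-\la^{-c_0}).
\]
\end{proposition}

\begin{proof}
Constants may depend on $u$. Put $R=(H_0^\La+\ep u)^{-1}$ and
\[
K=\la R^{1/2}VR^{1/2}=\sum_{x\in\La}V_xA_x,\qquad A_x=\la R^{1/2}\one_{\{x\}}R^{1/2}.
\]
If $\|K\|<1$, then $H^\La>-\ep u$. Let $X=\la R^{1/2}\ga R^{1/2}$ be the corresponding Gaussian matrix. Denote by $g_\La(s)$ the diagonal block of $(H_0^\La+s)^{-1}$. It is a Riemann sum for $g(s)$ with error $O(s^{-2}\ell^{-1})$. So, by \eqref{gscale},
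\begin{equation}\label{gLa}
\la^2g_\La(\ep w)=\ep(w^{\nu-1}+o(1))\qquad\text{for fixed }w>0 .
\end{equation}
In particular, $\si(X)^2=\la^2g_\La(\ep u)\|R\|\le C$ and $\|A_x\|=\la g_\La(\ep u)\le Cb^{1/2}$.

\emph{Exceptional modes.} Let $\kappa$ be as in corollary \ref{small}. Put $\theta=\ep^{\kappa/(9+2\kappa)}$ and $\Om=\Om_{\ep/\theta^2}$. Let $r=(h_1+\ep u)^{-1}$, and consider
\[
J(\eta)=\int r(\xi)r(\xi-\eta)\,d\xi,\qquad J_\La(\eta)=\ell^{-d}\sum_{\xi\in\La^*}r(\xi)r(\xi-\eta).
\]
We have $\int r\le Cb/\ep$. Moreover, $r\le C/\ep$ everywhere, and $r\le\theta^2/\ep$ outside $\Om$. Hence $\|r\|_2\le C/\la$ and $\|r\one_{\T^d\setminus\Om}\|_2\le C\theta/\la$, so that
\[
\la^2J\le C(o_\Om/b+\theta).
\]
By \eqref{potter}, $|\Om|\le C\theta^{-2}b$. Therefore
\[
|\{o_\Om>\theta b\}|\le\frac{\cE(\Om)|\Om|^3}{\theta^2b^2}\le C\ep^\kappa\theta^{-8-2\kappa}b=C\theta b .
\]
So there is $C_1$ such that $|\{\la^2J>C_1\theta\}|\le C\theta b$. Define
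\[
D=\{\eta\in\La^*:\la^2J_\La(\eta)>2C_1\theta\}.
\]
Then $D=-D$. The function $r$ has Lipschitz constant $O(\ep^{-2})$. Thus, on the grid cell around $\eta$, the function $\la^2J$ differs from $\la^2J_\La(\eta)$ by $O(\la^2\ep^{-3}\ell^{-1})=O(\la^4)$. Since $\theta\ge\ep^{1/2}\ge c\la$, it follows that $\ell^{-d}\#D\le C\theta b$.

Write $\ga=\ga'+\ga''$, where $\ga''$ consists of the Fourier modes in $D$. These are independent real Gaussian fields. Let $X=X'+X''$ be the corresponding decomposition. Each $\ga''_x$ has variance $\ell^{-d}\#D$, and $\la\|R\|\le Cb^{-1/2}$. The bound for the maximum of Gaussian variables and Minkowski's inequality give, respectively,
\[
\E\|X''\|\le C(\theta\log\ell)^{1/2},\qquad\si_*(X'')^2\le C\theta .
\]

\emph{The remaining modes.} Let $M$ have the blocks $M_{\xi,\xi'}$ in the Fourier basis, and let $R(\xi)$ be the symbol of $R$. Note that $\|R(\xi)\|=r(\xi)$. By Parseval and Cauchy--Schwarz,
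\begin{align*}
\E|\Tr X'M|^2&=\la^2\ell^{-d}\sum_{\eta\notin D}\Big|\sum_{\xi}\Tr R(\xi)^{1/2}M_{\xi,\xi-\eta}R(\xi-\eta)^{1/2}\Big|^2\\
&\le q\la^2\max_{\eta\notin D}J_\La(\eta)\,\Tr M^*M .
\end{align*}
So $\si_{\mathrm{HS}}(X')^2\le C\theta$, and consequently $\si_*(X)^2\le C\theta$.

Let $w=w_\nu$. By \eqref{unu} we can fix $0<a<1$ with $w+a^{-\nu}w^{\nu-1}<au$. Take $Z=R^{-1}(aH_0^\La+\ep w)^{-1}$. By independence and \eqref{gLa},
\[
\E X'ZX'\le\E XZX=\la^2a^{-1}g_\La(\ep w/a)\,R=\ep\big(a^{-\nu}w^{\nu-1}+o(1)\big)R .
\]
Hence $Z^{-1}+\E X'ZX'\le(aH_0^\La+a\ep u)R=a$. Independence also gives $\si(X')\le\si(X)$.

Now apply \eqref{free} to $X'$, add the bound for $X''$, and use \eqref{univ}:
\[
\E\|K\|\le a+C(\theta^{1/4}+b^{1/6})\log\ell .
\]
Both $\theta$ and $b$ are bounded by positive powers of $\la$ which depend only on $h$. So $\E\|K\|\le a+o(1)$, if $c_0$ is small. Then \eqref{tal} gives $\PP(\|K\|\ge1)\le C\exp(-c/\theta)$, and the assertion follows.
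\end{proof}

\begin{theorem}[Sharp threshold]\label{tail}
Let $H_\la$ be as in \ref{model}, with $\nu<1$ and $\al>\nu$. There is $c_1>0$, depending only on $h$, such that for every $u>u_\nu$ and all sufficiently small $\la$,
\[
N_\la(-\ep u)\le\exp(-\la^{-c_1}).
\]
\end{theorem}

\begin{proof}
Choose $u_\nu<u'<u$. Let $0\le\chi\le1$ be a smooth function which equals $1$ on $[-1,-\ep u]$, is supported in $[-2,-\ep u']$, and satisfies $\int|t\hat\chi(t)|\,dt\le C\ep^{-3}$. Then $N_\la(-\ep u)\le\tau(\chi(H_\la))$, since $H_\la\ge-1$.

Identify $\La$ with a cube in $\Z^d$. Let $H'$ be the direct sum of $H^\La$ and the compression of $H_\la$ to the complement of the cube. The kernel of $H_0$ decays exponentially, so $H_\la-H'$ has trace norm at most $C\ell^{d-1}$. By Duhamel's formula, $\chi(H_\la)-\chi(H')$ has trace norm at most $C\ep^{-3}\ell^{d-1}$. Take the expected trace over $\La$ and divide by $q\ell^d$. We obtain
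\[
\tau(\chi(H_\la))\le\PP\big(\min\operatorname{spec}H^\La\le-\ep u'\big)+C\ep^{-3}\ell^{-1}.
\]
Now use proposition \ref{box} with $\ell=\lfloor\exp(\la^{-c_0})\rfloor$, and let $c_1=c_0/2$.
\end{proof}

For $u<u_\nu$, in contrast, theorem \ref{main} gives $N_\la(-\ep u)=\la^{2\nu/(2-\nu)+o(1)}$.

\section{Application to localization}

The spectrum of $H_\la$ starts at $\la\inf\operatorname{supp}V_0$, far below $-\ep u_\nu$. We turn proposition \ref{box} into localization by a finite volume argument for fractional moments, of the type introduced in \cite{AM93} and \cite{ASFH01}.

\begin{theorem}[Localization up to the Born edge]\label{loc}
In the setting of theorem \ref{tail}, suppose that $V_0$ has a bounded density. Let $u>u_\nu$. For all sufficiently small $\la$, the spectrum of $H_\la$ in $(-\infty,-\ep u]$ is almost surely pure point.
\end{theorem}

\begin{proof}
For $A\subseteq\Z^d$ let $H_A$ be the compression of $H_\la$ to $A$. Let $G_A=(H_A-z)^{-1}$, where $\Re z\le-\ep u$ and $\Im z>0$. We use the a priori bound
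\begin{equation}\label{apriori}
\E\|G_A(x,y)\|^{1/2}\le C\la^{-1/2},
\end{equation}
which is uniform in $A,x,y,z$; see \cite{AM93} and, for blocks, \cite[Section 3]{AENSS06}. Let $F(\ell)$ be the supremum of $\E\|G_A(x,y)\|^{1/16}$ over all $z$, all $A$, and all $x,y\in A$ with $|x-y|\ge\ell$. Let $F_0(\ell)\le F(\ell)$ be the same supremum over the sets $A$ of diameter at most $4\ell$.

Suppose that $|x-y|\ge5\ell$. Let $B_x$ and $B_y$ be the parts of $A$ within distance $2\ell$ of $x$ and of $y$. Let $T$ be the part of $H_A$ which connects any two of the sets $B_x$, $B_y$, $A\setminus(B_x\cup B_y)$. The second order resolvent identity reads
\[
G_A(x,y)=\sum_{x'\in B_x,\,y'\in B_y}G_{B_x}(x,x')\,(TG_AT-T)(x',y')\,G_{B_y}(y',y).
\]
Denote the norms of the three factors by $Y_1,Y_2,Y_3$. By \eqref{apriori} and the decay of $T$, we have $\E Y_2^{1/2}\le C\la^{-1/2}$. This bound improves by a factor $e^{-c\ell}$ if $|x-x'|<\ell$, and by another such factor if $|y-y'|<\ell$. As $Y_1$ and $Y_3$ are independent, H\"older's inequality gives
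\begin{gather*}
\E(Y_1Y_2Y_3)^{1/16}\le(\E Y_2^{1/2})^{1/8}(\E Y_1^{1/14})^{7/8}(\E Y_3^{1/14})^{7/8},\\
(\E Y_i^{1/14})^{7/8}\le(\E Y_i^{1/16})^{6/7}(\E Y_i^{1/2})^{1/56}.
\end{gather*}
Summing over $x'$ and $y'$, we obtain
\begin{equation}\label{rec}
F(5\ell)\le C\la^{-1}\ell^{2d}\big(F_0(\ell)^{6/7}+e^{-c\ell}\big)^2 .
\end{equation}

Let $\ell_0=\lceil\la^{-8}\rceil$ and $u_\nu<u'<u$. Place a set $A$ of diameter at most $4\ell_0$ in the torus $\La$ of side $10\ell_0$. Then $H_A$ differs in norm from a compression of $H^\La$ by $O(e^{-c\ell_0})$. By proposition \ref{box}, $H_A\ge-\ep u'$ outside an event of probability $\exp(-\la^{-c_0})$. In that case the Combes--Thomas estimate gives $\|G_A(x,y)\|\le C\ep^{-1}e^{-c\ep|x-y|}$. On the exceptional event use \eqref{apriori} and H\"older's inequality. Thus $F_0(\ell_0)\le\exp(-\ell_0^\be)$, for a fixed $\be>0$ which we may take so small that $5^\be<12/7$. For small $\la$, induction with \eqref{rec} yields
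\[
F(5^k\ell_0)\le\exp(-(5^k\ell_0)^\be)\qquad(k\ge1).
\]

It follows that $\E(\sum_y\|G_{\Z^d}(y,x)\|^2)^{1/32}$ is bounded uniformly in $z$. The sum increases as $\Im z\searrow0$. So, for each $E\le-\ep u$, almost surely $\int(t-E)^{-2}d\mu_x(t)<\infty$, where $\mu_x$ is the spectral measure of a unit vector supported at $x$. By \ref{model}, its Stieltjes transform is the scalar $G_{\Z^d}(x,x)$. For $q=2$ as well as for $q=1$, this scalar has the rank one form $(\ga_x^{-1}+\la V_x)^{-1}$ with $\ga_x$ independent of $V_x$; cf.\ \eqref{rank}. The criterion of Simon and Wolff \cite{SW86} says that, in such a family, finiteness of the integral for almost all $E$ in an interval makes the measure pure point there for almost all $V_x$. Since this holds for every $x$, the theorem is proved.
\end{proof}

\end{document}
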